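\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=0.9in]{geometry}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{co}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\toP}{\stackrel{\Pp}{\to}}
\newcommand{\mfQ}{\mathsf Q}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\it #1}\ }

\title{Short proofs of the first-order limits for extreme principal minors of deformed GOE and Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Jiang, Pham and Yao determined the first-order limit of the largest eigenvalue among the $k\times k$ principal minors of a deformed GOE matrix, for every fixed $k$ and every diagonal variance $a>0$. We give a short proof of their theorem, including the Hausdorff convergence of the set of normalized minors and the recursion for the limit when $a>2$. The recursion comes from a telescoping inequality and a comparison of two sequences, with no preliminary analysis of the maximizers. The equality case shows that the maximizer is unique up to signs and relabeling. One application of Jensen's inequality replaces the second-moment estimates, and it also shortens the proof of the corresponding theorem for sub-Gaussian Wishart matrices.
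\end{abstract}

\tableofcontents

\section{Introduction}

Maximizing a quadratic form over $k$-sparse unit vectors amounts to finding the $k\times k$ principal minor with the largest top eigenvalue. Such maxima appear as the objective in sparse principal component analysis, as restricted isometry constants in compressed sensing, and as sparse eigenvalues in regression. For a random matrix, the difficulty is that minors with common indices are dependent.

\citet{cai2021} proved laws of large numbers for this maximum for Gaussian Wishart matrices, and for Gaussian Wigner matrices with diagonal variance $a\le2$. \citet{hu2023} allowed non-Gaussian Wishart entries. Limiting distributions were found by \citet{feng2026} for the GOE and by \citet{jiang2024} for $k=2$. The law of large numbers for $a>2$ and general $k$ is due to \citet{dong2026}, and we know of no other proof of it. They showed that the normalized minors fill out a deterministic convex set, and then maximized the top eigenvalue over that set. They also identified the limiting set for Wishart matrices whose sample size is proportional to the logarithm of the dimension.

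We reprove these fixed-$k$ results under the same hypotheses. The statements are Theorems 1, 2, 3 and 6, Proposition 2 and Corollary 1 of \citet{dong2026}, and none of their lemmas is assumed. The simplifications are as follows.

\begin{itemize}
\item For $a>2$, the original proof studies a maximizer in several stages. Perturbations show that its entries are nonzero, an uncrossing identity shows that its tight constraints form a chain, and a rotation produces a tight set of size $k-1$. Two inductions then give the recursion and the nested structure. We replace all of this by one chain of inequalities, \eqref{eq:chain}, valid for every feasible matrix. Its equality case gives the nested structure, and also uniqueness.

\item To show that every feasible matrix is approximated by a minor, the original proof runs a second-moment argument for each model. The Gaussian one needs small-ball estimates, and the Wishart one needs a truncated count. We use Lemma~\ref{lem:plant} for both. Its hypothesis is a law of large numbers for a log-likelihood ratio.

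\item For the opposite inclusion in the Wishart case, we keep the idea of \citet{dong2026}, which is to study a random row of a selected submatrix. We remove the truncation, the minimax theorem and the chain rule for entropy.
\end{itemize}

Sections~\ref{sec:wigner} and~\ref{sec:wishart} state the results. Section~\ref{sec:technique} outlines the method and its sources, and Section~\ref{sec:discussion} contains some remarks. The proofs begin in Section~\ref{sec:proof-set}.

\subsection*{Notation}
The integer $k\ge1$ is fixed, limits are taken as $n\to\infty$, and $[n]=\{1,\dots,n\}$. We write $\bm A_S$ for the principal minor indexed by $S$ and $\bm X_{[S]}$ for the columns indexed by $S$, with indices in increasing order. Symmetric matrices carry the Frobenius inner product $\langle\cdot,\cdot\rangle$, its distance $d$, and the Hausdorff distance
\[
d_{\rm H}(\mc C,\mc K)=\max\Big\{\sup_{\bm C\in\mc C}d(\bm C,\mc K),\ \sup_{\bm B\in\mc K}d(\bm B,\mc C)\Big\}.
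\]

\section{Gaussian Wigner matrices}\label{sec:wigner}

Let $a>0$, and let $\bm A$ be a symmetric $n\times n$ matrix whose entries $A_{ii}\sim N(0,a)$ and $A_{ij}\sim N(0,1)$, $i<j$, are independent. Set
\[
M_{n,k}=\max_{1\le|S|\le k}\lmax(\bm A_S)=\max_{|S|=k}\lmax(\bm A_S),\qquad q_n=\sqrt{2\log n}.
\]
For a symmetric matrix $\bm B$ and a set $U$ of indices, let
\[
\mc I_U(\bm B)=\frac1a\sum_{i\in U}B_{ii}^2+\sum_{i,j\in U,\ i<j}B_{ij}^2 .
\]
Let $\mc K_k(a)$ be the compact convex set of symmetric $k\times k$ matrices with $\mc I_U(\bm B)\le|U|$ for all nonempty $U\subseteq[k]$, and let
\[
\gamma_k(a)=\max_{\bm B\in\mc K_k(a)}\lmax(\bm B).
\]

\begin{thm}\label{thm:main}
For all $k\ge1$ and $a>0$, we have $M_{n,k}/\sqrt{2\log n}\toP\gamma_k(a)$.
\end{thm}

The constant changes form at $a=2$.

\begin{thm}\label{thm:constant}
Write $\gamma_k=\gamma_k(a)$.
\begin{itemize}
\item[\rm(i)] If $0<a\le2$, then $\gamma_k=\sqrt{a+2(k-1)}$.
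\item[\rm(ii)] If $a>2$, then $\gamma_1=\sqrt a$ and, for $k\ge2$,
\begin{align*}
\gamma_k&=\max_{0\le t\le1}\Big\{t\gamma_{k-1}+\sqrt{(1-t)\big(a(1-t)+4t\big)}\Big\}\\
&=\gamma_{k-1}+\frac{2}{\gamma_{k-1}+\sqrt{\gamma_{k-1}^2+4-a}}.
\end{align*}
\end{itemize}
\end{thm}

\begin{prop}\label{prop:nested}
Let $a>2$. There is an infinite symmetric array $\bm B^*$ with $\mc I_{[r]}(\bm B^*)=r$ for all $r\ge1$ such that, for every $k$, the maximizers of $\lmax$ on $\mc K_k(a)$ are exactly the conjugates of $\bm B^*_{[k]}$ by signed permutation matrices.
\end{prop}

Theorem~\ref{thm:main} follows from the convergence of the whole set of minors.

\begin{thm}\label{thm:set}
Let $\mc C_{n,k}=\{\bm A_S/q_n: S\subseteq[n],\ |S|=k\}$. Then $d_{\rm H}(\mc C_{n,k},\mc K_k(a))\toP0$.
\end{thm}

Indeed, $\lmax$ is $1$-Lipschitz, so $|M_{n,k}/q_n-\gamma_k(a)|\le d_{\rm H}(\mc C_{n,k},\mc K_k(a))$.

\section{Results for Wishart matrices}\label{sec:wishart}

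Let $\bm X=(\xi_{bj})$ be a $p\times n$ matrix of i.i.d.\ copies of a variable $\xi$ with law $\mu$. Assume that $\E\xi=0$, $\E\xi^2=1$ and $\E e^{t_0\xi^2}<\infty$ for some $t_0>0$. Put
\[
\bm W_S=\frac1p\bm X_{[S]}^\top\bm X_{[S]},\qquad
\mc C^{\rm W}_{n,k}=\{\bm W_S:|S|=k\},\qquad
T_{n,k}=p\max_{|S|=k}\lmax(\bm W_S).
\]
For a probability measure $\nu$ on $\R^k$ with finite second moment, let $\nu_U$ be its marginal on the coordinates in $U$, and put
\[
\mfQ(\nu)=\int\bm x\bm x^\top d\nu,\qquad D_U(\nu)=D\big(\nu_U\,\|\,\mu^{\otimes|U|}\big),
\]
where $D$ is the Kullback--Leibler divergence. For $\beta\in(0,\infty)$, define
\[
\Gamma=\Gamma_{k,\beta,\mu}=\big\{\mfQ(\nu): D_U(\nu)\le|U|/\beta\text{ for all nonempty }U\subseteq[k]\big\}.
\]

\begin{thm}\label{thm:wishart}
The set $\Gamma$ is convex and totally bounded. If $p/\log n\to\beta$, then $d_{\rm H}(\mc C^{\rm W}_{n,k},\Gamma)\toP0$, and hence $T_{n,k}/p\toP\sup_{\bm Q\in\Gamma}\lmax(\bm Q)$.
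\end{thm}

\begin{co}\label{co:gauss}
If $\mu=N(0,1)$ and $p/\log n\to\beta$, then $T_{n,k}/p\toP\lambda$, where $\lambda>1$ solves $\lambda-\log\lambda-1=2k/\beta$.
\end{co}

\section{Proof technique}\label{sec:technique}

\step{The limiting sets.}
To find a minor near a given target, we change the law of one minor so that the target becomes typical. Lemma~\ref{lem:plant} says that the original matrix already contains such a minor, provided that the likelihood ratio on each set $U$ of positions grows like a power of $n$ smaller than $|U|$. These conditions are the strict forms of the constraints defining $\mc K_k(a)$ and $\Gamma$.

The proof of that lemma is a likelihood-weighted form of the conditional expectation inequality in \citet{ross2002}. It is close to the size-biasing of \citet{lyons1995} and to the use of planting in \citet{mossel2022}. The splitting of $[n]$ into $k$ blocks is taken from \citet{dong2026}. Limiting sets with one constraint for each subset appear earlier in the nonhierarchical generalized random energy model (GREM) of \citet{bolthausen2006}. A version with entropy constraints, for bounded continuous observables, is in \citet{kistler2021}. Both papers use second moments.

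\step{The constant.}
We sort the coordinates of a top eigenvector and keep only the $k$ constraints indexed by initial segments. The matrix then splits into layers, the $r$th consisting of the entries $B_{jr}$ with $j\le r$. If every layer contributes $1$ to $\mc I_{[k]}$, the bound on the eigenvalue telescopes to the recursion. It remains to show that nothing is gained by saving in early layers in order to spend more in later ones. The possible gain is measured by a concave majorant, and Lemma~\ref{lem:compare} shows that for $a>2$ it can be matched by changing the vector instead.

The Cauchy--Schwarz bound for one layer and the layer-by-layer construction of a maximizer are in the proof of Proposition 1 of \citet{dong2026}. Restricting the constraints to a chain is used by \citet{bolthausen2006}, and concave majorants are the standard tool for the ground state of the GREM \citep{bovier2004}. The new steps are the telescoping form of the recursion and the comparison in Lemma~\ref{lem:compare}. The latter rests on the summation by parts familiar from majorization inequalities.

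\section{Discussion and remarks}\label{sec:discussion}

\begin{itemize}
\item For $a>2$, a greedy search attains the limit in Theorem~\ref{thm:main}. Split $[n]$ into blocks $J_1,\dots,J_k$ as in Section~\ref{sec:lemmas}, and take $y^*$ and $w_r$ from Section~\ref{sec:proof-constant}. Having chosen $i_1,\dots,i_{r-1}$, choose $i_r\in J_r$ to maximize
\[
y_r^*A_{ii}+2\sum_{j<r}\sqrt{y_j^*y_r^*}\,A_{i_ji}\qquad\text{over }i\in J_r .
\]
Given the earlier steps, these variables are i.i.d.\ $N(0,w_r(y^*)^2)$, so their maximum is $(w_r(y^*)+o_\Pp(1))q_n$. Summing over $r$ and using Lemma~\ref{lem:telescope} gives a minor with Rayleigh quotient $(\gamma_k(a)+o_\Pp(1))q_n$.

\item \citet{dong2026} also treat growing $k$ and the endpoints $\beta\in\{0,\infty\}$, by separate arguments. We do not revisit those results.
\end{itemize}

\section{Proof of Theorem \ref{thm:set}}\label{sec:proof-set}

Fix $\ve>0$ and write $\mc K=\mc K_k(a)$.

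\step{Step 1: Every minor is near $\mc K$.}
If $T\subseteq[n]$ and $|T|=s\le k$, then $\mc I_T(\bm A)$ is chi-square with $s(s+1)/2$ degrees of freedom. Thus $\exp\{\mc I_T(\bm A)/(2+2\ve)\}$ has finite mean, and Markov's inequality gives
\[
\Pp\big(\mc I_T(\bm A)>(1+\ve)^2sq_n^2\big)\le C_{s,\ve}\,n^{-(1+\ve)s}.
\]
There are at most $n^s$ such sets. Hence $\mc C_{n,k}\subseteq(1+\ve)\mc K$ with probability tending to one. On this event, every minor in $\mc C_{n,k}$ is within $\ve\max_{\bm B\in\mc K}\|\bm B\|_{\rm F}$ of $\mc K$.

\step{Step 2: Every point of $\mc K$ is near a minor.}
Suppose first that $\mc I_U(\bm B)<|U|$ for all nonempty $U\subseteq[k]$. Let $\bm G^*=q_n\bm B+\bm A'$, where $\bm A'$ has the law of $\bm A_{[k]}$. The Lebesgue density of $\bm A'_U$ is proportional to $e^{-\mc I_U/2}$. So the density $f_U$ of $\bm G^*_U$ with respect to the law of $\bm A'_U$ satisfies
\[
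\frac{\log f_U(\bm G^*_U)}{\log n}
=\frac{\mc I_U(q_n\bm B+\bm A')-\mc I_U(\bm A')}{q_n^2}\toP\mc I_U(\bm B)<|U|.
\]
Also $\bm G^*/q_n\toP\bm B$. Lemma~\ref{lem:plant}, applied to $F_n=\{\bm G:d(\bm G/q_n,\bm B)<\ve\}$, shows that $d(\bm B,\mc C_{n,k})<\ve$ with probability tending to one.

The matrices with strict constraints are dense in $\mc K$, as one sees by multiplying by $1-\eta$ and letting $\eta\downarrow0$. Finitely many of them therefore form an $\ve$-net of $\mc K$. It follows that $\sup_{\bm B\in\mc K}d(\bm B,\mc C_{n,k})\le2\ve$ with probability tending to one. \qed

\section{Proof of Theorem \ref{thm:constant} and Proposition \ref{prop:nested}}\label{sec:proof-constant}

For a nonnegative sequence $y$, write $Y_r=y_1+\dots+y_r$, with $Y_0=0$. Similarly, $Z_r$ denotes the partial sums of $z$. Put
\begin{equation}\label{eq:V}
w_r(y)=\sqrt{y_r(ay_r+4Y_{r-1})},\qquad
V_s(y)=\sum_{r\le s}w_r(y)^2=2Y_s^2+(a-2)\sum_{r\le s}y_r^2 .
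\end{equation}
The cost of the $r$th layer of a symmetric matrix $\bm B$ is
\[
c_r=\frac{B_{rr}^2}{a}+\sum_{j<r}B_{jr}^2,\qquad\text{so that}\qquad\sum_{r\le s}c_r=\mc I_{[s]}(\bm B).
\]

Let $\bm B\in\mc K_k(a)$ have a unit top eigenvector $\bm x$. Conjugation by signed permutations preserves $\mc K_k(a)$ and $\lmax$. We may thus assume that $x_1\ge\dots\ge x_m>0$ for some $m\le k$, and that the other coordinates vanish. Put $y_r=x_r^2$, so that $Y_m=1$. Applying Cauchy--Schwarz in each layer to the vectors $(B_{rr}/\sqrt a,(B_{jr})_{j<r})$ and $(\sqrt a\,y_r,(2x_jx_r)_{j<r})$ gives
\begin{equation}\label{eq:CS}
\lmax(\bm B)=\sum_{r\le m}\Big(B_{rr}y_r+2\sum_{j<r}B_{jr}x_jx_r\Big)\le\sum_{r\le m}\sqrt{c_r}\,w_r(y).
\end{equation}
The only constraints we shall use are $c_1+\dots+c_s\le s$ for $s\le m$.

\subsection{The case $a\in(0,2]$}

Here we follow \citet{dong2026}. Since $\sum_ry_r^2\ge1/m$, \eqref{eq:CS} and Cauchy--Schwarz give
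\[
\lmax(\bm B)\le\sqrt{mV_m(y)}\le\sqrt{2m+a-2}\le\rho:=\sqrt{a+2(k-1)}.
\]
The $k\times k$ matrix with diagonal entries $a/\rho$ and all other entries $2/\rho$ has row sums $\rho$, so $\rho$ is an eigenvalue. It lies in $\mc K_k(a)$, because $\mc I_U$ takes the value $s(a+2(s-1))/\rho^2\le s$ when $|U|=s$. \qed

\subsection{The case $a>2$}

Define an increasing sequence by $g_1=\sqrt a$ and
\[
g_r=g_{r-1}+\delta_r,\qquad\delta_r=\frac{2}{g_{r-1}+\sqrt{g_{r-1}^2+4-a}}\qquad(r\ge2).
\]
Since $g_{r-1}\ge\sqrt a$, we have $0<\delta_r<2/\sqrt a$. Hence $\tau_r=4\delta_r^2/(4-a\delta_r^2)$ is positive. Define a positive sequence $y^*$ by $y_1^*=1$ and $y_r^*=\tau_rY^*_{r-1}$. We must show that $\gamma_k(a)=g_k$.

\begin{lemma}\label{lem:telescope}
For $z\in[0,\infty)^m$ we have $\sum_{r\le m}w_r(z)\le g_mZ_m$, with equality exactly when $z$ is a multiple of $(y_1^*,\dots,y_m^*)$. Moreover, for $r\ge2$,
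\[
g_r=\max_{0\le t\le1}\Big\{tg_{r-1}+\sqrt{(1-t)(a(1-t)+4t)}\Big\}.
\]
\end{lemma}

\begin{proof}
Expanding $(2/\delta_r-g_{r-1})^2=g_{r-1}^2+4-a$ gives $g_r=1/\delta_r+a\delta_r/4$. For $t,u\ge0$, the arithmetic--geometric mean inequality therefore yields
\[
\sqrt{u(au+4t)}\le\frac u{\delta_r}+\frac{\delta_r}{4}(au+4t)=g_r(t+u)-g_{r-1}t,
\]
with equality exactly when $u=\tau_rt$. Taking $u=1-t$ proves the second claim. Taking $(t,u)=(Z_{r-1},z_r)$ gives $w_r(z)\le g_rZ_r-g_{r-1}Z_{r-1}$. As $w_1(z)=g_1Z_1$, the sum telescopes.
\end{proof}

The next lemma is the step of the upper bound that needs both $a>2$ and the ordering of the eigenvector.

\begin{lemma}\label{lem:compare}
Let $y,z\in[0,\infty)^m$ with $y_1\ge\dots\ge y_m$. Suppose that $V_s(z)\ge V_s(y)$ for all $s\le m$, with equality at $s=m$. Then $Z_m<Y_m$ or $z=y$.
\end{lemma}

\begin{proof}
Suppose that $Z_m\ge Y_m$. Let $s$ be the smallest minimizer of $\Delta_r=Z_r-Y_r$ on $\{0,\dots,m\}$, so that $Z_s\le Y_s$. Summation by parts, with $y_{m+1}=0$, gives
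\[
\sum_{r>s}y_r(z_r-y_r)=\sum_{r>s}(y_r-y_{r+1})(\Delta_r-\Delta_s)\ge0 .
\]
Hence $\sum_{r>s}(z_r^2-y_r^2)\ge\sum_{r>s}(z_r-y_r)^2$. By the hypothesis and \eqref{eq:V},
\begin{align*}
0&\ge[V_m(z)-V_s(z)]-[V_m(y)-V_s(y)]\\
&\ge2(Z_m^2-Y_m^2)+2(Y_s^2-Z_s^2)+(a-2)\sum_{r>s}(z_r-y_r)^2 .
\end{align*}
All three terms are nonnegative, so they vanish. The second gives $\Delta_s=0=\Delta_0$, whence $s=0$. The third then gives $z=y$.
\end{proof}

\step{Step 1: The lower bound.}
Define a symmetric array by
\[
B^*_{rr}=\frac{ay_r^*}{w_r(y^*)},\qquad B^*_{jr}=\frac{2\sqrt{y_j^*y_r^*}}{w_r(y^*)}\quad(j<r).
\]
Each layer has cost $1$. Thus $\mc I_{[r]}(\bm B^*)=r$, and $\mc I_U(\bm B^*)\le\sum_{r\in U}c_r=|U|$ for every finite $U$. So $\bm B^*_{[k]}\in\mc K_k(a)$. Its Rayleigh quotient at $(\sqrt{y_r^*})_{r\le k}$ is $\sum_{r\le k}w_r(y^*)/Y_k^*$, which equals $g_k$ by Lemma~\ref{lem:telescope}. Hence $\gamma_k(a)\ge g_k$.

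\step{Step 2: The upper bound.}
Return to $\bm B$ and $y$ in \eqref{eq:CS}. Let $\widehat V$ be the least concave majorant of $s\mapsto V_s(y)$ on $\{0,\dots,m\}$, and write $\ell_r^2=\widehat V_r-\widehat V_{r-1}$ for its slopes. The two functions agree at $0$ and $m$, and $\widehat V$ is affine between consecutive points where they agree. On each such interval, $\ell_r^2$ is therefore constant and equal to the average of $w_r(y)^2$. Consequently $\ell_1\ge\dots\ge\ell_m>0$ and
\[
\sum_{r\le m}\frac{w_r(y)^2}{\ell_r}=\sum_{r\le m}\ell_r .
\]
Summation by parts, with $\ell_{m+1}=0$, also gives
\[
\sum_{r\le m}c_r\ell_r=\sum_{s\le m}(\ell_s-\ell_{s+1})(c_1+\dots+c_s)\le\sum_{s\le m}(\ell_s-\ell_{s+1})s=\sum_{r\le m}\ell_r .
\]
Choose $z_1,\dots,z_m>0$ in turn so that $w_r(z)=\ell_r$. This is possible because $w_r(z)$ increases continuously from $0$ to $\infty$ with $z_r$. Then $V_s(z)=\widehat V_s$, so Lemma~\ref{lem:compare} gives $Z_m\le1$. By \eqref{eq:CS} and Lemma~\ref{lem:telescope},
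\begin{equation}\label{eq:chain}
\lmax(\bm B)\le\sum_{r\le m}\sqrt{c_r}\,w_r(y)
\le\frac12\sum_{r\le m}\Big(c_r\ell_r+\frac{w_r(y)^2}{\ell_r}\Big)
\le\sum_{r\le m}w_r(z)\le g_mZ_m\le g_k .
\end{equation}
Thus $\gamma_k(a)=g_k$, and Theorem~\ref{thm:constant} is proved.

\step{Step 3: The equality case.}
If $\bm B$ is a maximizer, equality holds throughout \eqref{eq:chain}. The last equality forces $m=k$ and $Z_k=1$. Then $z=y$ by Lemma~\ref{lem:compare}, so $\ell_r=w_r(y)$. The fourth equality and Lemma~\ref{lem:telescope} show that $y$ is a multiple of $(y_1^*,\dots,y_k^*)$. The second forces $c_r=w_r(y)^2/\ell_r^2=1$. The first is equality in Cauchy--Schwarz, and it now gives
\[
\big(B_{rr}/\sqrt a,(B_{jr})_{j<r}\big)=\frac{\big(\sqrt a\,y_r,(2x_jx_r)_{j<r}\big)}{w_r(y)} .
\]
The right side is unchanged when $y$ is rescaled, so $\bm B=\bm B^*_{[k]}$. Together with Step 1, this proves Proposition~\ref{prop:nested}. \qed

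\section{Proof of Theorem \ref{thm:wishart} and Corollary \ref{co:gauss}}

We use the Donsker--Varadhan formula \citep[Lemma 1.4.3]{dupuis1997}: for probability measures $\nu,\sigma$ on a Euclidean space,
\begin{equation}\label{eq:DV}
D(\nu\|\sigma)=\sup_{g\text{ bounded Borel}}\Big\{\int g\,d\nu-\log\int e^g\,d\sigma\Big\}.
\end{equation}
It shows that $D_U$ is convex, so $\Gamma$ is convex. By monotone convergence, $\int g\,d\nu\le D(\nu\|\sigma)+\log\int e^gd\sigma$ for all Borel $g\ge0$. Taking $g=t_0\|\bm x\|_2^2$ gives
\[
t_0\|\bm Q\|_{\rm F}\le t_0\operatorname{tr}\bm Q\le k/\beta+k\log\E e^{t_0\xi^2}\qquad(\bm Q\in\Gamma).
\]
Hence $\Gamma$ is bounded, and so totally bounded. It contains $\mfQ(\mu^{\otimes k})=\bm I_k$. For $\eta\in(0,1)$, the mixture $\nu^\eta=(1-\eta)\nu+\eta\mu^{\otimes k}$ satisfies
\begin{equation}\label{eq:mix}
D_U(\nu^\eta)\le(1-\eta)D_U(\nu),\qquad\mfQ(\nu^\eta)=(1-\eta)\mfQ(\nu)+\eta\bm I_k .
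\end{equation}

\step{Step 1: Every minor is near $\Gamma$.}
By Lemma~\ref{lem:halfspace}, it is enough to fix a symmetric $\bm H$ and a number $t>\sup_{\bm Q\in\Gamma}\langle\bm H,\bm Q\rangle$, and to show that the event
\[
E_n=\Big\{\max_{|S|=k}\langle\bm H,\bm W_S\rangle>t\Big\}
\]
has probability tending to zero. Suppose instead that $\Pp(E_n)\ge c>0$ along a subsequence.

Let $S$ be the lexicographically first maximizing set. Let $\nu_n$ be the law, given $E_n$, of a uniformly chosen row of $\bm X_{[S]}$. It has finite second moment, and $\mfQ(\nu_n)=\E[\bm W_S\mid E_n]$. In particular, $\langle\bm H,\mfQ(\nu_n)\rangle\ge t$.

Fix a nonempty $U\subseteq[k]$ and a bounded Borel function $g$ on $\R^{|U|}$. Let $S(U)$ consist of the elements of $S$ in the positions $U$, and let $\bm\xi_{b,T}$ be the $b$th row of $\bm X_{[T]}$. By Jensen's inequality, and then by summing over the possible values of $S(U)$,
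\begin{align*}
\exp\Big(p\int g\,d(\nu_n)_U\Big)
&\le\E\Big[\exp\sum_{b\le p}g(\bm\xi_{b,S(U)})\,\Big|\,E_n\Big]\\
&\le\frac1c\sum_{|T|=|U|}\E\exp\sum_{b\le p}g(\bm\xi_{b,T})
\le\frac{n^{|U|}}c\Big(\int e^g\,d\mu^{\otimes|U|}\Big)^p .
\end{align*}
By \eqref{eq:DV}, $D_U(\nu_n)\le(|U|\log n-\log c)/p$, which tends to $|U|/\beta$. So for each $\eta\in(0,1)$, \eqref{eq:mix} gives $\mfQ(\nu_n^\eta)\in\Gamma$ for large $n$ in the subsequence. Therefore
\[
(1-\eta)t+\eta\operatorname{tr}\bm H\le\sup_{\bm Q\in\Gamma}\langle\bm H,\bm Q\rangle .
\]
Letting $\eta\downarrow0$ contradicts the choice of $t$.

\step{Step 2: Every point of $\Gamma$ is near a minor.}
Fix $\ve>0$. Suppose first that $D_U(\nu)<|U|/\beta$ for all nonempty $U$. Let $\bm G^*$ have $p$ independent rows of law $\nu$, and put $\varphi_U=d\nu_U/d\mu^{\otimes|U|}$. The function $\log\varphi_U$ is $\nu_U$-integrable with mean $D_U(\nu)$, since $D_U(\nu)<\infty$ and $x\log x\ge-1/e$. The density $f_U$ in Lemma~\ref{lem:plant} is the product of $\varphi_U$ over the rows. The law of large numbers gives
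\[
\frac{\log f_U(\bm G_U^*)}{\log n}\toP\beta D_U(\nu)<|U|,\qquad\frac1p(\bm G^*)^\top\bm G^*\toP\mfQ(\nu).
\]
By Lemma~\ref{lem:plant}, $d(\mfQ(\nu),\mc C^{\rm W}_{n,k})<\ve$ with probability tending to one. By \eqref{eq:mix}, such matrices $\mfQ(\nu)$ are dense in $\Gamma$, so finitely many of them form an $\ve$-net. This proves the Hausdorff convergence. The limit of $T_{n,k}/p$ follows because $\lmax$ is $1$-Lipschitz. \qed

\medskip
\begin{proof}[Proof of Corollary \ref{co:gauss}]
For completeness we include the calculation of \citet{dong2026}. Let $\theta=(1-1/\lambda)/2$ and let $\bm v$ be a unit vector. Taking $g=\theta(\bm v^\top\bm x)^2$ in the inequality after \eqref{eq:DV} gives, for $\bm Q\in\Gamma$,
\[
\theta\,\bm v^\top\bm Q\bm v\le k/\beta+\tfrac12\log\lambda=\theta\lambda .
\]
Conversely, the covariance of $\nu=N(\bm0,\bm I_k+(\lambda-1)\bm1\bm1^\top/k)$ has top eigenvalue $\lambda$. The function $\psi(x)=x-\log(1+x)$ is convex and vanishes at $0$, so
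\[
D_U(\nu)=\tfrac12\psi\big(|U|(\lambda-1)/k\big)\le\frac{|U|}{2k}\psi(\lambda-1)=\frac{|U|}\beta .\qedhere
\]
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

Let $N=\lfloor n/k\rfloor$, $J_r=\{(r-1)N+1,\dots,rN\}$ and $J=J_1\times\dots\times J_k$. For $\bm i\in J$ and $S=\{i_1,\dots,i_k\}$, put $\bm G_{\bm i}=\bm A_S$ in the Wigner model and $\bm G_{\bm i}=\bm X_{[S]}$ in the Wishart model. These matrices have a common law $\pi$. For a matrix $\bm G$ of the same shape and $U\subseteq[k]$, let $\bm G_U$ be the principal minor (Wigner) or the set of columns (Wishart) in the positions $U$. Let $\pi_U$ be the law of $(\bm G_{\bm i})_U$.

\begin{lemma}\label{lem:plant}
For each $n$, let $\bm G^*$ be a random matrix whose law has a density $f$ with respect to $\pi$, and let $f_U$ be the density of $\bm G^*_U$ with respect to $\pi_U$. Suppose that, for every nonempty $U\subseteq[k]$, the ratio $\log f_U(\bm G_U^*)/\log n$ converges in probability to a constant smaller than $|U|$. If $F_n$ are Borel sets with $\Pp(\bm G^*\in F_n)\to1$, then
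\[
\Pp(\bm G_{\bm i}\in F_n\text{ for some }\bm i\in J)\to1 .
\]
\end{lemma}

\begin{proof}
Put $L=\sum_{\bm j\in J}f(\bm G_{\bm j})$. If $\bm i$ and $\bm j$ agree exactly in the positions $U$, then $(\bm G_{\bm j})_U=(\bm G_{\bm i})_U$, and the other entries of $\bm G_{\bm j}$ are independent of $\bm G_{\bm i}$. Integrating them out gives $\E[f(\bm G_{\bm j})\mid\bm G_{\bm i}]=f_U((\bm G_{\bm i})_U)$, where $f_\varnothing=1$. Given $\bm i$ and $U$, there are at most $N^{k-|U|}$ such $\bm j$. Hence
\[
\E[L\mid\bm G_{\bm i}]\le N^kR(\bm G_{\bm i}),\qquad R(\bm G)=1+\sum_{U\ne\varnothing}N^{-|U|}f_U(\bm G_U).
\]
With the convention $0/0=0$, the weights $f(\bm G_{\bm i})/L$ sum to at most one. Conditioning on $\bm G_{\bm i}$ and applying Jensen's inequality to $1/L$, we obtain
\begin{align*}
\Pp(\bm G_{\bm i}\in F_n\text{ for some }\bm i)
&\ge\sum_{\bm i\in J}\E\,\frac{\bm1_{F_n}(\bm G_{\bm i})f(\bm G_{\bm i})}{L}\\
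&\ge\sum_{\bm i\in J}\E\,\frac{\bm1_{F_n}(\bm G_{\bm i})f(\bm G_{\bm i})}{N^kR(\bm G_{\bm i})}
=\E\,\frac{\bm1_{F_n}(\bm G^*)}{R(\bm G^*)} .
\end{align*}
The hypothesis gives $R(\bm G^*)\toP1$. As $R\ge1$, the right side tends to $1$ by bounded convergence.
\end{proof}

The last lemma is standard.

\begin{lemma}\label{lem:halfspace}
Let $\Gamma$ be a nonempty bounded convex subset of a Euclidean space, and let $\ve>0$. Then $\{\bm Q:d(\bm Q,\Gamma)\ge\ve\}$ is covered by finitely many half-spaces $\{\langle\bm H,\cdot\rangle>t\}$ with $t>\sup_\Gamma\langle\bm H,\cdot\rangle$.
\end{lemma}

\begin{proof}
By strict separation, each point of the compact set $\Sigma=\{\bm Q:d(\bm Q,\Gamma)=\ve\}$ lies in such a half-space. Finitely many of them cover $\Sigma$. If $d(\bm Q,\Gamma)\ge\ve$, the segment from a point of $\Gamma$ to $\bm Q$ meets $\Sigma$. It thus enters one of these half-spaces, which must then contain $\bm Q$.
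\end{proof}

\begin{thebibliography}{99}

\bibitem[Bolthausen and Kistler(2006)]{bolthausen2006}
E. Bolthausen and N. Kistler. On a nonhierarchical version of the generalized random energy model. \emph{Ann. Appl. Probab.}, 16:1--14, 2006.

\bibitem[Bovier and Kurkova(2004)]{bovier2004}
A. Bovier and I. Kurkova. Derrida's generalised random energy models 1: models with finitely many hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:439--480, 2004.

\bibitem[Cai et~al.(2021)]{cai2021}
T. T. Cai, T. Jiang and X. Li. Asymptotic analysis for extreme eigenvalues of principal minors of random matrices. \emph{Ann. Appl. Probab.}, 31:2953--2990, 2021.

\bibitem[Dong et~al.(2026)]{dong2026}
Z. Dong, T. Jiang, T. Pham and J. Yao. Extreme principal minors of Wishart and deformed GOE matrices. arXiv:2608.13154, 2026.

\bibitem[Dupuis and Ellis(1997)]{dupuis1997}
P. Dupuis and R. S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

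\bibitem[Feng et~al.(2026)]{feng2026}
R. Feng, G. Tian, D. Wei and D. Yao. Principal minors of Gaussian orthogonal ensemble. \emph{Forum Math.}, 38:1187--1209, 2026.

\bibitem[Hu et~al.(2023)]{hu2023}
J. Hu, S. Keita and K. Fu. Extreme eigenvalues of principal minors of random matrices with moment conditions. \emph{J. Korean Statist. Soc.}, 52:715--735, 2023.

\bibitem[Jiang and Qi(2024)]{jiang2024}
T. Jiang and Y. Qi. Largest eigenvalues of principal minors of deformed Gaussian orthogonal ensembles and Wishart matrices. arXiv:2410.15160, 2024.

\bibitem[Kistler and Sebastiani(2021)]{kistler2021}
N. Kistler and G. Sebastiani. On a nonhierarchical generalization of the Perceptron GREM. arXiv:2106.07279, 2021.

\bibitem[Lyons et~al.(1995)]{lyons1995}
R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

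\bibitem[Mossel et~al.(2022)]{mossel2022}
E. Mossel, J. Niles-Weed, N. Sun and I. Zadik. A second moment proof of the spread lemma. arXiv:2209.11347, 2022.

\bibitem[Ross(2002)]{ross2002}
S. M. Ross. \emph{Probability Models for Computer Science}. Harcourt/Academic Press, 2002.

\end{thebibliography}

\end{document}
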